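\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\RTIME}{\mathrm{RTIME}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newtcolorbox{keybox}{colback=white,arc=1mm,boxrule=0.25mm}

\title{A short proof that properly learning decision trees\\ with queries is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch, Strassle, and Tan (2023) showed that decision trees are NP-hard to learn
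properly, even with membership queries and even to within constant error. We
give a short proof of their theorem with the same parameters and from the same
starting point, the inapproximability of bounded-degree {\sc VertexCover}.

Our target function is an OR whose value has been changed at one input per edge
of the graph. Our lower bound tests the hypothesis on three inputs at a time and
reads vertex covers directly off its leaves. It needs no coresets, certificate
complexity, or sensitivity, on which the original proof and its later
simplification (Koch--Strassle--Tan 2024) are built. The same argument rules out
DNF hypotheses, gives hardness within every constant factor without an XOR
lemma, and uses quasilinearly many variables when the target may have quadratic
size.
\end{abstract}

\section{Introduction}

A decision tree is useful to the extent that it is small, since a small tree can
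be read and checked by a person. Proper PAC learning \cite{Val84} formalizes the
search for such a tree. The learner is promised that a function $f$ has a
decision tree of size $s$, and it must produce a tree of that size which
approximates $f$ under an unknown distribution $\calD$. A \emph{query} learner
may evaluate $f$ at inputs of its choice, in addition to drawing labeled examples
from $\calD$. Whether queries make the task tractable was a long-standing question
\cite{Bsh93,GLR99,MR02}, until Koch, Strassle, and Tan \cite{KST23} showed that
they do not unless $\mathrm{NP}=\mathrm{RP}$.

\paragraph{This work.} We give a new and simpler proof of their theorem.

\begin{keybox}
\begin{theorem}[\cite{KST23}]\label{thm:main}
The following holds for some absolute constant $\eps>0$. Let $\mathcal{L}$ be a
time-$t(N)$ learner with queries and random examples. Assume that for every
distribution $\calD$ and every $N$-variable target $f$ with a decision tree of
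size $s=O(N)$, with high probability $\mathcal{L}$ returns a size-$s$ decision
tree that is $\eps$-close to $f$ under $\calD$. Then
$\SAT\in\RTIME(\poly(t(n^2\polylog n)))$.
\end{theorem}
\end{keybox}

The whole proof consists of two short lemmas (Section~\ref{sec:reduction}) and a
choice of parameters (Section~\ref{sec:mainproof}). Its one external ingredient
is the standard hardness of approximating {\sc VertexCover} in bounded-degree
graphs, which the earlier proofs also take as given.

\subsection{Background and context}

\paragraph{The original proof.} The reduction of \cite{KST23} maps an $n$-vertex
graph to a function called $\ell$-{\sc IsEdge}, in which each vertex variable
comes with $\ell=\Theta(n)$ duplicates. Its analysis identifies a \emph{coreset}
of inputs and counts the relevant variables of every subtree that hangs off the
path of the all-zeros input. To handle constant error, it makes this count robust
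and passes through the hardness of partial vertex cover.

\paragraph{The second proof.} The simplest earlier proof that we know of is by
the same authors \cite{KST24}. It keeps $\ell$-{\sc IsEdge} but avoids partial
vertex cover. A \emph{patch up lemma} bounds the cost of making an approximate
tree exact in terms of certificate complexity, and a \emph{hard distribution
lemma} bounds the error of a tree from below in terms of sensitivity. The lower
bound comes from analyzing both measures for restrictions of
$\ell$-{\sc IsEdge}. A new XOR lemma then extends the hardness to trees that are
any constant factor larger than the target.

\subsection{Other related work}

Without queries, NP-hardness goes back to Angluin and to Pitt and Valiant
\cite{PV88}, and much stronger lower bounds are now known
\cite{HJLT96,ABFKP08,KST23b}. Those of \cite{KST23b} apply to DNF hypotheses, as
ours does. With queries, Feldman \cite{Fel06} proved that DNFs are NP-hard to learn
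properly to inverse-polynomial error. Minimizing a given decision tree is NP-hard
\cite{ZB00}, also within any constant factor \cite{Sie08}. On the algorithmic
side, there is a quasipolynomial-time learner whose trees may be much larger than
the target \cite{EH89}, and an almost-polynomial-time proper query learner for
the uniform distribution \cite{BLQT22}.

\subsection{Technical remarks about Theorem~\ref{thm:main}}

Our two lemmas give more than Theorem~\ref{thm:main} at almost no extra cost.

\paragraph{Fewer variables.} Koch, Strassle, and Tan ask whether the number of
variables in their reduction can be lowered from $\tilde O(n^2)$ to quasilinear.
It can, provided that the target is allowed quadratic size.

\begin{theorem}\label{thm:linear}
If the learner in Theorem~\ref{thm:main} runs in time $t(N)$ and succeeds for all
$s\le N^2$, then $\SAT\in\RTIME(\poly(t(n\polylog n)))$.
\end{theorem}

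So if $\SAT$ needs exponential randomized time, proper learning needs time
$2^{N/\polylog N}$. This nearly matches the $2^{O(N)}$ time of dynamic programming
\cite{GLR99,MR02}.

\paragraph{Larger hypotheses.} Running the reduction on hypergraphs recovers the
constant-factor NP-hardness of \cite{KST24} and extends it to DNF hypotheses.

\begin{theorem}\label{thm:dnf}
For each constant $c\ge1$ there is a constant $\eps>0$ such that, unless
$\mathrm{NP}=\mathrm{RP}$, no polynomial-time query learner for $N$-variable
decision trees of size $s\le N$ achieves error $\eps$ with DNFs of at most
$c(s+1)$ terms. In particular, none does so with decision trees of size $cs$.
\end{theorem}

\paragraph{Explicit instances.} As in \cite{KST23}, hardness persists when the
learner is handed $\calD$ and a decision tree for $f$. Indeed, our $\calD$ has
polynomial support, and Lemma~\ref{lem:yes}, applied to the cover consisting of
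all vertices, builds a tree for $f$ in polynomial time.

\section{Technical overview}

\subsection{Why the classical reduction is not enough}

Let $G$ be a graph, and write $\one_e$ for the indicator vector of an edge $e$.
A monotone disjunction accepts every $\one_e$ exactly when its variables form a
vertex cover. This observation underlies the classical hardness results for
random examples \cite{Hau88,PV88}, where the target is the disjunction of a
minimum cover. A reduction cannot answer queries to that target, since it does
not know the cover. It can answer queries to the disjunction $\OR(x)$ of
\emph{all} $n$ variables, but this function has decision tree size $n$ whatever
the graph is.

\subsection{Overview of our proof}

We keep $\OR(x)$ and make the vertices of a cover expensive. Introduce new
variables $z_1,\dots,z_\ell$, and for each of the $m$ edges $e$, change the value
at the single input $(x,z)=(\one_e,0^\ell)$ from $1$ to $0$.

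\begin{keybox}
\begin{center}\textbf{The reduction}\end{center}
\begin{itemize}
\item[$\circ$] Yes case: a vertex cover of size $k$ gives a decision tree of size
$k\ell+(m+1)n$.
\item[$\circ$] No case: a decision tree with error $\eps$ has at least
$\ell\cdot(\VC(G)-3\eps m)$ leaves.
\end{itemize}
\end{keybox}

In the Yes case the tree reads the cover first. It has to look at $z$ only if it
finds a $1$ there, because otherwise $x$ is not an edge. In the No case, a path
that accepts $(\one_e,\one_j)$ while rejecting $(\one_e,0^\ell)$ and
$(0^n,\one_j)$ must see both $z_j$ and an endpoint of $e$. The leaves therefore
contain $\ell$ separate solutions to the classical problem, one for each $j$.
An error costs just one more vertex in the cover, so constant error needs no
separate treatment.

\paragraph{Ideas taken from earlier work.} The plan of reducing from
bounded-degree {\sc VertexCover} with an explicit target, reading the cover first,
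and choosing a parameter $\ell$ large enough to outweigh an $mn$ overhead is from
\cite{KST23}. So is the step of completing a partial cover with endpoints of the
missed edges. Correcting a tree one input at a time, which we do in the Yes case,
is the idea behind the patch up lemma of \cite{KST24}. Using extra variables to
make the inputs that matter expensive, while the remaining ones stay cheap, is in
the spirit of the reductions from partial to total functions in DNF minimization
\cite{Gim65,AHMPS08,Fel06}. What is new here is the target function, together
with the three-point argument that it permits.

\section{Discussion and future work}

Our hard instances have $\tilde O(n)$ relevant variables but size
$\tilde O(n^2)$, and we obtain $s=O(N)$ by padding. We do not know whether the
number of variables and the size can both be made quasilinear. We also do not
address the superconstant factors that \cite{KST24} obtain under stronger
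assumptions, or the conjecture of \cite{KST23} that the running time of
\cite{EH89} is optimal for query learners that output trees of any size.

\section{Preliminaries}

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$. For $e\subseteq[n]$, the
string $\one_e\in\zo^n$ is the indicator vector of $e$. For $j\in[\ell]$, the
string $\one_j\in\zo^\ell$ is the $j$th unit vector.

\paragraph{Decision trees and DNFs.} As in \cite{KST23}, the size of a decision
tree is the number of its internal nodes, and ``size-$s$'' means size at most
$s$. A size-$s$ tree has at most $s+1$ leaves. Writing one term for the path to
each $1$-leaf turns it into a DNF with at most $s+1$ terms.

\paragraph{Learning.} A hypothesis $h$ is $\eps$-close to $f$ under $\calD$ if
$\Pr_{y\sim\calD}[h(y)\ne f(y)]\le\eps$. Learners are given $N$ and $s$ and
succeed with probability at least $2/3$. Time bounds are nondecreasing and
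time-constructible, with $t(N)\ge N$.

\paragraph{Graphs.} A hypergraph $G=([n],E)$ has a set $E$ of $m$ nonempty subsets
of $[n]$ as its edges. It is a graph if all edges have two elements, and it has
degree $d$ if no vertex lies in more than $d$ edges. A vertex cover is a set of
vertices that meets every edge, and $\VC(G)$ is the least size of one. Only
graphs are needed for Theorems~\ref{thm:main} and~\ref{thm:linear}.

\subsection{Hardness of vertex cover}

We use the following standard combination of quasilinear PCPs \cite{BS08,Din07}
with the linear-size reductions of Papadimitriou and Yannakakis \cite{PY91}.

\begin{fact}\label{fact:vc}
There are constants $d\in\mathbb{N}$ and $\delta\in(0,1]\cap\mathbb{Q}$, and a
polynomial-time algorithm that maps a formula $\varphi$ to an integer $k$ and a
degree-$d$ graph $G$ on at most $|\varphi|\polylog|\varphi|$ vertices, such that
$\VC(G)\le k$ if $\varphi$ is satisfiable and $\VC(G)\ge(1+\delta)k$ otherwise.
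\end{fact}

\section{A reduction from {\sc VertexCover} to decision tree size}
\label{sec:reduction}

Fix a hypergraph $G=([n],E)$ with $m\ge1$ edges, and an integer $\ell\ge1$.

\begin{definition}[The target and the distribution]
Call the $m$ inputs $(\one_e,0^\ell)$, for $e\in E$, the \emph{holes}. Define
$f:\zo^n\times\zo^\ell\to\zo$ by
\[
f(x,z)=\begin{cases}
0&\text{if $(x,z)$ is a hole,}\\
x_1\vee\dots\vee x_n&\text{otherwise.}
\end{cases}
\]
To sample from $\calD$, choose $(e,j)\in E\times[\ell]$ uniformly, and then choose
uniformly one of the three inputs
\begin{equation}\label{eq:triple}
(\one_e,\one_j),\qquad(\one_e,0^\ell),\qquad(0^n,\one_j).
\end{equation}
The values of $f$ on these inputs are $1$, $0$, and $0$, respectively.
\end{definition}

\subsection{The Yes case}

\begin{lemma}[A small cover gives a small tree]\label{lem:yes}
If $\VC(G)\le k$, then $f$ has a decision tree of size $k\ell+(m+1)n$.
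\end{lemma}

\begin{proof}
Let $C$ be a vertex cover with $|C|\le k$. Start with the $n$-node tree for
$\OR(x)$ that queries the $x$-variables one by one, \emph{those of $C$ first},
and stops at the first $1$.

For each $u\in C$, replace the leaf reached on finding $x_u=1$ by a chain that
queries $z_1,\dots,z_\ell$ and stops at the first $1$. Label all the new leaves
$1$. This adds at most $k\ell$ nodes, and the tree still computes $\OR(x)$. Since
$C$ meets every edge, each hole enters one of these chains, so its path queries
all of $z$.

Now correct the holes one at a time. Replace the leaf that a hole reaches by a
chain that queries the variables missing from its path and stops at the first
disagreement with the hole. Label the final leaf $0$, and give the other new
leaves the old label. Only the hole reaches the final leaf, so no other value
changes. Only $x$-variables were missing, so each hole adds at most $n$ nodes.
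The resulting tree computes $f$ and has at most $n+k\ell+mn$ nodes.
\end{proof}

\subsection{The No case}

\begin{lemma}[An accurate hypothesis contains $\ell$ near-covers]\label{lem:no}
Every DNF $h$ that is $\eps$-close to $f$ under $\calD$ has at least
$\ell\cdot(\VC(G)-3\eps m)$ terms.
\end{lemma}

\begin{proof}
Call a pair $(e,j)$ \emph{good} if $h$ is correct on all three inputs
in~\eqref{eq:triple}, and let $b_j$ be the number of edges $e$ for which $(e,j)$
is not good. The error of $h$ is at least $\sum_jb_j/(3m\ell)$, so
$\sum_jb_j\le3\eps m\ell$.

Let $A_j$ be the set of terms of $h$ that accept $(\one_e,\one_j)$ for some good
pair $(e,j)$. Such a term rejects $(\one_e,0^\ell)$ and $(0^n,\one_j)$, so it
contains the unnegated literal $z_j$ and some unnegated literal $x_u$. Because it
contains $z_j$, it rejects every input with $z=\one_{j'}$ for $j'\ne j$. Hence
$A_1,\dots,A_\ell$ are disjoint.

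Fix $j$, and from each term in $A_j$ pick one vertex $u$ for which $x_u$ appears
unnegated. If $(e,j)$ is good, then some term in $A_j$ accepts $(\one_e,\one_j)$,
and the vertex picked from that term lies in $e$. Adding one vertex from each of
the other $b_j$ edges gives a vertex cover. Thus $|A_j|\ge\VC(G)-b_j$, and summing
over $j$ proves the lemma.
\end{proof}

\section{Learning consequences}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:linear}}
\label{sec:mainproof}

Take $d$ and $\delta$ from Fact~\ref{fact:vc} and let $\eps=\delta/(6d)$. Given a
formula $\varphi$, compute $(G,k)$, where $G$ has $n$ vertices and $m$ edges. We
accept at once if $m=0$ or $k\ge n$. We reject at once if $m>dk$, since $k$
vertices meet at most $dk$ edges. So assume that $1\le k<n$ and $1\le m\le dk$.

\paragraph{The reduction.} Let
\[
\ell=\lceil2(d+3)n/\delta\rceil\qquad\text{and}\qquad s=k\ell+(m+1)n,
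\]
and note that
\begin{equation}\label{eq:size}
s+1\le k\ell+(d+2)kn<(1+\delta/2)\,k\ell.
\end{equation}
Run the learner on $f$ and $\calD$ with size parameter $s$, stopping it if it
exceeds its time bound. Accept if and only if it returns a size-$s$ tree that is
$\eps$-close to $f$ under $\calD$.

\paragraph{Correctness.} If $\varphi$ is satisfiable, then $f$ has a size-$s$ tree
by Lemma~\ref{lem:yes}, so we accept with probability at least $2/3$. If $\varphi$
is unsatisfiable, then by Lemma~\ref{lem:no} and~\eqref{eq:size}, the number of
leaves of any tree that is $\eps$-close to $f$ is at least
\[
\ell\cdot\big((1+\delta)k-3\eps dk\big)=(1+\delta/2)\,k\ell>s+1,
\]
so we never accept.

\paragraph{Runtime.} Answering a query and drawing an example take polynomial
time given $G$.\footnote{With fair coins, draw from the $3m\ell$ equally likely
outcomes of $\calD$ by rejection sampling, at an expected cost of at most two
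trials per example. If the learner's time bound is $t$, reject $\varphi$ after
$20t$ trials in total. By Markov's inequality, the acceptance probability in the
satisfiable case remains at least $2/3-1/10>1/2$.} So does computing the error of
the hypothesis exactly, by listing the $3m\ell$ outcomes of $\calD$. The target
has $N=n+\ell=O(n)$ variables, and $s\le n\ell+(d+1)n^2\le2n\ell\le N^2$. Since
$n\le|\varphi|\polylog|\varphi|$, this proves Theorem~\ref{thm:linear}.

For Theorem~\ref{thm:main}, add dummy variables until there are $N=s=O(n^2)$
variables in all.\footnote{If the learner handles only $s\le aN$ for a constant
$a<1$, pad to $\lceil s/a\rceil$ variables instead.} The target ignores them and
$\calD$ sets them to $0$. The Yes case is unchanged. So is the No case, because
fixing the dummy variables to $0$ in a hypothesis preserves its error and does
not increase its size. The total time is
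$\poly(|\varphi|)\cdot t(|\varphi|^2\polylog|\varphi|)$, which proves
Theorem~\ref{thm:main}.\qed

\subsection{Larger hypotheses: Proof of Theorem~\ref{thm:dnf}}

For this extension only, we replace Fact~\ref{fact:vc} by the hardness of
{\sc SetCover} with sets of bounded size \cite{Fei98,Tre01}. Viewing sets as
vertices and elements as edges, it reads as follows.

\begin{fact}\label{fact:sc}
For each constant $\gamma>1$ there is a constant $d$ such that, given an integer
$k$ and a degree-$d$ hypergraph $G$, it is NP-hard to distinguish $\VC(G)\le k$
from $\VC(G)\ge\gamma k$.
\end{fact}

Take $\gamma=2c+2$ and the corresponding $d$. Run the padded reduction of
Section~\ref{sec:mainproof} with $\eps=1/(3d)$ and $\ell=(d+2)n$, and accept if
and only if the learner returns an $\eps$-close DNF with at most $c(s+1)$ terms.
If $\VC(G)\le k$, then Lemma~\ref{lem:yes} applies and we accept with probability
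at least $1/2$. Suppose instead that $\VC(G)\ge\gamma k$. The first inequality
in~\eqref{eq:size} now gives $s+1\le2k\ell$, so by Lemma~\ref{lem:no} the number
of terms of any $\eps$-close DNF is at least
\[
\ell\cdot(\gamma k-3\eps dk)=(2c+1)\,k\ell>c(s+1).
\]
We therefore never accept. Finally, a size-$cs$ tree is a DNF with at most
$cs+1\le c(s+1)$ terms.\qed

\end{document}
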